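\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Charge Transfer Models with Critical Potentials]{Strichartz Estimates for Charge Transfer Models with Scaling-Critical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar charge transfer models in $\R^n$, $n\ge3$, with potentials that are only in $L^{n/2}$. For almost every choice of velocities, all Strichartz estimates, including the inhomogeneous double endpoint, hold on a subspace of finite codimension if and only if every zero-energy state $\varphi$ of each potential satisfies $|x|\varphi\in L^2$. The words ``almost every'' cannot be removed. They can be removed for potentials that are $O(|x|^{-1})$ at infinity, and this rate is sharp. We also treat accelerated trajectories, and we obtain scattering and the boundedness of the energy.
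\end{abstract}
\maketitle

\section{Introduction}

This note concerns the charge transfer Hamiltonian
\begin{equation}
H(t)=H_0+\sum_{j=1}^mV_j(x-y_j(t)),\qquad H_0=-\tfrac12\Delta,\quad x\in\R^n,\ n\ge3,
\end{equation}
and the Schr\"odinger equation
\begin{equation}\label{eq:main}
i\partial_t\psi=H(t)\psi+F,\qquad \psi(0)=\psi_0,\qquad t\ge0.
\end{equation}
We ask under which conditions on the potentials and the trajectories its solutions obey global Strichartz estimates.

A pair $(p,q)$ is admissible if $\frac2p+\frac nq=\frac n2$ and $2\le p\le\infty$. The endpoint is $(2,r)$, where $r=\frac{2n}{n-2}$ throughout. For the free equation, Keel and Tao \cite{KT} proved
\[
\|\psi\|_{L^p_tL^q_x}\lesssim\|\psi_0\|_{L^2}+\|F\|_{L^{\tilde p'}_tL^{\tilde q'}_x}
\]
for all admissible $(p,q)$ and $(\tilde p,\tilde q)$. For one stationary potential the natural class is the scaling-critical space $L^{n/2}$. If zero is neither an eigenvalue nor a resonance, the same estimates hold in this class on the continuous spectral subspace; see Goldberg \cite{Go}, Beceanu \cite{Be} and Mizutani \cite{Mi}. The paper \cite{Be} also treats one moving critical potential in $\R^3$.

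For several moving potentials, the scattering theory was developed in \cite{Ya,Gr,Zi}, and dispersive estimates were proved by Rodnianski, Schlag and Soffer \cite{RSS} and Cai \cite{Cai}. Strichartz estimates for scattering states are due to Chen \cite{Ch} in $\R^3$, and to Deng, Soffer and Yao \cite{DSY}, who cover all $n\ge3$ and the inhomogeneous endpoint. Both papers assume smooth, exponentially decaying potentials, constant velocities, and no eigenvalue or resonance at zero. See \cite{CM} for one space dimension and \cite{CJ} for the Klein--Gordon equation.

One would expect the theorems of \cite{Ch,DSY} to hold for all $V_j\in L^{n/2}$. We show that this is true for almost all velocities and false in general. We work with the following class of models.

\begin{defn}\label{def:model}
A charge transfer model is an equation \eqref{eq:main} with real $V_j\in L^{n/2}(\R^n)$ and $y_j\in C^2([0,\infty),\R^n)$ such that, as $t\to\infty$,
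\begin{equation}\label{eq:traj}
|y_i(t)-y_j(t)|\to\infty\quad(i\ne j),\qquad \sup_{0\le h\le1}|\dot y_j(t+h)-\dot y_j(t)|\to0.
\end{equation}
The model is \emph{linear} if $y_j(t)=x_j+tv_j$ with distinct $v_j\in\R^n$.
\end{defn}

Let $H_j=H_0+V_j$, defined as a form sum. Our only spectral assumption is
\begin{equation}\label{Z}\tag{Z}
\text{for each $j$, every $\varphi\in\dot H^1(\R^n)$ with $H_j\varphi=0$ satisfies $|x|\varphi\in L^2$.}
\end{equation}
It holds if zero is neither an eigenvalue nor a resonance, since then $\varphi=0$. It also allows zero eigenvalues. This decay of eigenfunctions appears in \cite{Go} as a sufficient condition for the homogeneous estimates with one potential.

The Galilei transformation along the $j$-th trajectory is
\[
(\g_j(t)f)(x)=\exp\Big(\frac i2\int_0^t|\dot y_j|^2\,ds+i\dot y_j(t)\cdot(x-y_j(t))\Big)f(x-y_j(t)).
\]
It is an isometry of every Lebesgue and Lorentz space. Each $H_j$ has finitely many eigenvalues (Lemma \ref{lem:eig}). Choose an orthonormal basis of its bound states consisting of eigenfunctions, and let $P_b(H_j)$ be the projection onto their span. List all these functions as $\phi_1,\dots,\phi_N$, with $H_{j(k)}\phi_k=\lambda_k\phi_k$. The moving bound states are
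\[
\Phi_k(t)=e^{-i\lambda_kt}\g_{j(k)}(t)\phi_k.
\]
Let $Q(t)$ be the orthogonal projection onto their span, and let $U(t,s)$ be the unitary propagator of $H(t)$. The next definition comes from \cite{RSS}.

\begin{defn}
We call $\psi_0\in L^2$ a scattering state if $\la U(t,0)\psi_0,\Phi_k(t)\ra\to0$ as $t\to\infty$ for all $k$. We write $P_s(0)$ for the orthogonal projection onto the closed subspace of scattering states, and $P_s(t)=U(t,0)P_s(0)U(0,t)$.
\end{defn}

The estimates in question are
\begin{equation}\label{eq:Str}
\|P_s(t)\psi(t)\|_{L^p_t([0,\infty),L^q_x)}\le C\big(\|\psi_0\|_{L^2}+\|F\|_{L^{\tilde p'}_t([0,\infty),L^{\tilde q'}_x)}\big)
\end{equation}
for all solutions of \eqref{eq:main} and all admissible $(p,q)$, $(\tilde p,\tilde q)$. Constants may depend on the potentials and the trajectories. Our main results are as follows.

\begin{thm}[Strichartz estimates]\label{thm:lin}
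Fix real $V_1,\dots,V_m\in L^{n/2}(\R^n)$ satisfying \eqref{Z}, and fix $x_1,\dots,x_m$. For the linear model, the scattering states have codimension $N$ and \eqref{eq:Str} holds
\begin{enumerate}
\item[(i)] for almost every $(v_1,\dots,v_m)\in\R^{nm}$;
\item[(ii)] for all distinct velocities, if $V_j(x)=O(|x|^{-1})$ as $|x|\to\infty$ for each $j$;
\item[(iii)] for all distinct velocities, if $N=0$.
\end{enumerate}
\end{thm}

Part (ii) contains the scalar Strichartz estimates of \cite{Ch,DSY}. For general trajectories, what matters is how far $\Phi_k$ is from being a solution. Put $L=i\partial_t-H(t)$. A direct computation gives, with $j=j(k)$,
\begin{equation}\label{eq:Ek}
E_k:=L\Phi_k=-\Big(\ddot y_j\cdot(x-y_j)+\sum_{i\ne j}V_i(x-y_i)\Big)\Phi_k.
\end{equation}
With $L^{r',2}$ denoting the Lorentz space, let
\[
\ep(t)=\sum_{k=1}^N\|E_k(t)\|_{L^{r',2}},\qquad \rho(t)=\|\ep\|_{L^2(t,\infty)}.
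\]

\begin{thm}[General trajectories]\label{thm:gen}
Consider a charge transfer model satisfying \eqref{Z}.
\begin{enumerate}
\item[(a)] Suppose $\rho(t)<\infty$ for large $t$. This is automatic for linear models with $n=3,4$. Then the scattering states have codimension $N$. There is $T_0$ such that, for all $\psi_0\in L^2$ and admissible $(p,q)$,
\begin{equation}\label{eq:rad}
\|(1-Q(t))U(t,0)\psi_0\|_{L^p_t([T_0,\infty),L^q_x)}\le C\|\psi_0\|_{L^2}.
\end{equation}
Moreover $(1-Q(t))U(t,0)\psi_0-e^{-itH_0}\psi_+\to0$ in $L^2$ for some $\psi_+\in L^2$.
\item[(b)] If $\rho(t)=O(t^{-1/2})$ as $t\to\infty$, then \eqref{eq:Str} holds.
\end{enumerate}
\end{thm}

\begin{rem*}
If $N=0$, then (b) applies to all trajectories satisfying \eqref{eq:traj}. If no $H_j$ has the eigenvalue zero and $V_j=O(|x|^{-\sigma})$ with $\sigma>0$, then the $\phi_k$ decay exponentially, and (b) applies when $|\ddot y_j|\lesssim t^{-1}$ and $|y_i-y_j|\gtrsim t^{1/\sigma}$. So the velocities need not converge, stay bounded, or stay apart.
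\end{rem*}

The hypotheses are sharp in the following sense.

\begin{thm}[Optimality]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Consider any charge transfer model. Suppose $P$ is an orthogonal projection, $1-P$ has finite rank, and
\[
\Big\|\int_0^tU(t,0)PU(0,s)F(s)\,ds\Big\|_{L^2_tL^r_x}\le C\|F\|_{L^2_tL^{r'}_x}
\]
for all $F\in L^1_tL^2_x\cap L^2_tL^{r'}_x$ on $[0,\infty)$. Then \eqref{Z} holds.
\item[(b)] For each $n\ge3$ there are linear models with $m=2$, $V_1\in C_c^\infty$, $V_2\in C^\infty\cap L^{n/2}$, and no zero-energy states, of each of the following kinds.
\begin{enumerate}
\item[(1)] $V_2\in L^1\cap L^\infty$, and the evolution of some scattering state belongs to no admissible $L^p_tL^q_x$ with $p<\infty$.
\item[(2)] $V_2=O(\omega(|x|)/|x|)$, where $\omega\uparrow\infty$ is prescribed, and the evolution of some scattering state is not in $L^2_tL^r_x$.
\item[(3)] If $n\ge5$: the endpoint case of \eqref{eq:rad} fails for every $T_0$.
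\end{enumerate}
\end{enumerate}
\end{thm}

Finally, the energy bound of \cite{Ch} extends to potentials without pointwise decay.

\begin{thm}\label{thm:energy}
Consider a linear model with $V_j\in W^{1,n/2}$ satisfying \eqref{Z}. For all distinct velocities if $n=3,4$, and for almost all velocities if $n\ge5$,
\[
\sup_{t\ge0}\|U(t,0)\psi_0\|_{H^1}\le C\|\psi_0\|_{H^1}.
\]
\end{thm}

The proofs use neither dispersive estimates nor asymptotic completeness for $H(t)$. From \cite{Be} we take the idea of adding a finite-rank correction to the potential and comparing a time-dependent Birman--Schwinger operator with a stationary one. From \cite{RSS,Ch} we take the use of local smoothing for fast waves travelling between two potentials. This reduces the problem to the amplitudes of the bound states, which we control by a weighted Hardy inequality. The counterexamples come from the failure of that inequality. We do not treat matrix models.

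Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:lin} and \ref{thm:gen} are proved in Section \ref{sec:Str}, Theorem \ref{thm:energy} in Section \ref{sec:energy}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

We write $\la f,g\ra=\int f\bar g$, $X=L^{r,2}$ and $X'=L^{r',2}$. Recall that
\[
\dot H^1\subset X\subset L^r,\qquad L^{r'}\subset X'\subset\dot H^{-1},\qquad \|f\|_{X'}\lesssim\||x|f\|_2.
\]
In particular $\|Vf\|_{X'}\lesssim\|V\|_{n/2}\|f\|_r$. For an interval $I$ let
\[
\cS(I)=C_b(I,L^2)\cap L^2(I,X),\qquad \cN(I)=L^1(I,L^2)+L^2(I,X').
\]
By interpolation, $\cS\subset L^p_tL^q_x$ and $L^{p'}_tL^{q'}_x\subset\cN$ for admissible $(p,q)$. The Lorentz form of the free Strichartz estimates \cite[Theorem 10.1]{KT} reads
\begin{equation}\label{eq:KT}
\|u\|_{\cS(I)}\lesssim\|u(t_0)\|_2+\|(i\partial_t-H_0)u\|_{\cN(I)},\qquad t_0\in I.
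\end{equation}

\begin{lem}\label{lem:lwp}
Let $I$ be compact and $t_0\in I$. Given $u(t_0)\in L^2$ and $F\in\cN(I)$, the equation $Lu=F$ has a unique solution in $\cS(I)$, and $\|u\|_{\cS(I)}\le C(\|u(t_0)\|_2+\|F\|_{\cN(I)})$. The constant depends only on $|I|$ and the $V_j$. If $u,w\in\cS(I)$ and $Lu,Lw\in\cN(I)$, then $\la u,w\ra$ is absolutely continuous and
\begin{equation}\label{eq:pair}
\tfrac{d}{dt}\la u,w\ra=-i\la Lu,w\ra+i\la u,Lw\ra.
\end{equation}
\end{lem}

\begin{proof}
Write each $V_j$ as a bounded function plus a function that is small in $L^{n/2}$. By \eqref{eq:KT}, Duhamel's formula is a contraction in $\cS$ on intervals of a fixed short length, and we iterate. For \eqref{eq:pair}, mollify $u$ and $w$ in $x$, differentiate, and pass to the limit. The potential terms cancel because the $V_j$ are real.
\end{proof}

In particular $U(t,s)$ exists and is unitary. We quote three further results. Let $R_0(z)=(H_0-z)^{-1}$ for $\im z>0$.

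\begin{prop}[{\cite{KRS}; \cite[Lemma 1.3 and Section 2]{Mi}}]\label{prop:res}
The operators $R_0(z):X'\to X$ are uniformly bounded and extend weakly continuously to $\im z\ge0$. Let $V\in L^{n/2}$ be real and $\lambda>0$. Then $\lambda$ is not an eigenvalue of $H_0+V$, and $u=-R_0(\lambda+i0)Vu$ has no nonzero solution $u\in X$.
\end{prop}

The second part rests on \cite{IJ,IS}. Next, local smoothing \cite{CS} states that for every ball $B$ and $A>0$,
\begin{equation}\label{eq:smooth}
\|e^{-i\tau H_0}f\|_{L^2([0,A]\times B)}\le C_{A,B}\|f\|_{H^{-1/2}}.
\end{equation}
Finally, let $T\ge0$ and let $\nu\ge0$ satisfy $\|\nu\|_{L^2(t,\infty)}\le At^{-1/2}$ for $t>T$. Muckenhoupt's form of Hardy's inequality \cite{Mu} and its dual give
\begin{equation}\label{eq:Hardy}
\Big\|\nu(t)\int_T^tf\Big\|_{L^2(T,\infty)}+\Big\|\int_t^\infty\nu f\Big\|_{L^2(T,\infty)}\le4A\|f\|_{L^2(T,\infty)}.
\end{equation}

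\begin{lem}\label{lem:eig}
Let $V\in L^{n/2}$ be real and $H=H_0+V$.
\begin{enumerate}
\item $H$ has finitely many eigenvalues, counted with multiplicity. Eigenfunctions with negative eigenvalue satisfy $e^{c|x|}\phi\in H^1$ for some $c>0$.
\item A zero eigenfunction $\phi\in\dot H^{-1}$ satisfies $|x|\phi\in L^2$.
\item Under \eqref{Z}, every eigenfunction satisfies $\la x\ra\phi\in L^2$, $\la x\ra^2\nabla\phi\in L^2$ and $\la x\ra^2\phi\in L^r$. In particular $\phi\in X\cap X'$ and $\nabla\phi\in X'$.
\end{enumerate}
\end{lem}

\begin{proof}
The quadratic form of $V$ is compact on $\dot H^1$, so there are finitely many nonpositive eigenvalues. There are no positive ones by Proposition \ref{prop:res}.

Let $H\phi=\lambda\phi$ with $\lambda\le0$. Fix $R$ so that $\|V\|_{L^{n/2}(|x|>R)}$ is small. Let $g$ be real, bounded, Lipschitz, and zero for $|x|\le R$. Testing the equation with $g^2\phi$ and absorbing $V$ by Sobolev's inequality, we get
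\[
\tfrac14\|\nabla(g\phi)\|_2^2+|\lambda|\,\|g\phi\|_2^2\le\tfrac12\|\phi\nabla g\|_2^2.
\]
Put $\eta=\min((|x|-R)_+,M)$. If $\lambda<0$, take $g=e^{c\eta}-1$ with $c^2<|\lambda|$ and let $M\to\infty$. This proves (1). If $\lambda=0$, take $g=\eta^2$ to get $\|\nabla(\eta^2\phi)\|_2\lesssim\|\eta\phi\|_2$ uniformly in $M$. With Sobolev's inequality this gives (3). It also gives
\[
\|\eta\phi\|_2^2\le\|\phi\|_{\dot H^{-1}}\|\nabla(\eta^2\phi)\|_2\lesssim\|\phi\|_{\dot H^{-1}}\|\eta\phi\|_2,
\]
which proves (2).
\end{proof}

Under \eqref{Z}, it follows from \eqref{eq:Ek} that $\Phi_k\in\cS(I)$ and $E_k\in\cN(I)$ for compact $I$.

\section{Strichartz Estimates}\label{sec:Str}

The proof rests on two statements. The first says that only the bound states can obstruct the estimates. It needs no assumption on $\ep$.

\begin{prop}\label{prop:key}
Assume \eqref{Z}. There are $T_1$ and $C$ such that for all $I=[T,T']\subset[T_1,\infty)$ and all $u\in\cS(I)$ with $Lu\in\cN(I)$,
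\[
\|u\|_{\cS(I)}\le C\Big(\|u(T)\|_2+\|Lu\|_{\cN(I)}+\sum_k\|\la u,\Phi_k\ra\|_{L^2(I)}\Big).
\]
\end{prop}

\begin{lem}\label{lem:eps}
Consider a linear model satisfying \eqref{Z}. In cases \textup{(i)--(iii)} of Theorem \ref{thm:lin}, $\rho(t)=O(t^{-1/2})$. If $n=3,4$, then $\rho(0)<\infty$ for all distinct velocities.
\end{lem}

Theorem \ref{thm:lin} follows from Lemma \ref{lem:eps} and Theorem \ref{thm:gen}. We first derive the latter from Proposition \ref{prop:key}.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
\emph{Step 1: splitting off the bound states.} By \eqref{eq:traj}, the Gram matrix $\Gamma_{lk}(t)=\la\Phi_k(t),\Phi_l(t)\ra$ tends to the identity. Let $T_0\ge\max(T_1,1)$ be large; the constants in this step do not depend on it. Let $I=[T,T']\subset[T_0,\infty)$, and let $\psi\in\cS(I)$ solve $L\psi=F\in\cN(I)$. Write
\[
\psi=b+u,\qquad b=Q(t)\psi=\sum_kc_k(t)\Phi_k(t).
\]
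Then $|c|\simeq\|b\|_2$ and $\|b\|_X\lesssim\|b\|_2$. By \eqref{eq:pair}, $c$ is absolutely continuous, and
\begin{equation}\label{eq:u}
Lu=F-\sum_k(i\dot c_k\Phi_k+c_kE_k).
\end{equation}
Apply \eqref{eq:pair} to $\|b\|_2^2=\|\psi\|_2^2-\|u\|_2^2$. Since $u\perp\Phi_k$, the derivative is $2\im\la F,b\ra+2\im\sum_kc_k\la E_k,u\ra$. Hence
\begin{equation}\label{eq:b}
\Big|\frac d{dt}\|b\|_2^2\Big|\lesssim|\la F,b\ra|+\ep\,\|b\|_2\|u\|_X.
\end{equation}

Now let $F\in L^2(I,X')$. Differentiating $\la u,\Phi_l\ra=0$ gives $\la Lu,\Phi_l\ra=\la u,E_l\ra$, that is,
\[
i(\Gamma\dot c)_l=\la F,\Phi_l\ra-\sum_kc_k\la E_k,\Phi_l\ra-\la u,E_l\ra.
\]
Therefore
\begin{equation}\label{eq:c}
|\dot c|\lesssim\|F\|_{X'}+\ep\|b\|_2+\ep\|u\|_X.
\end{equation}
In \eqref{eq:u} we estimate the contribution of the first two terms of \eqref{eq:c} in $L^2_tX'$. The third contributes at most $C\rho(T_0)\|u\|_{\cS(I)}$ in $L^1_tL^2$. For large $T_0$ this can be absorbed in Proposition \ref{prop:key}, and we obtain
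\begin{equation}\label{eq:R}
\|u\|_{\cS(I)}+\|Lu\|_{\cN(I)}\lesssim\|u(T)\|_2+\|F\|_{L^2(I,X')}+\big\|\ep\|b\|_2\big\|_{L^2(I)}.
\end{equation}

\emph{Step 2: proof of (a).} If $F=0$, then $\|b\|_2\le\|\psi_0\|_2$. So \eqref{eq:R} gives $\|u\|_{\cS([T_0,\infty))}\lesssim\|\psi_0\|_2$, which is \eqref{eq:rad}. Also $(i\partial_t-H_0)u\in\cN([T_0,\infty))$, so $e^{itH_0}u(t)$ converges in $L^2$ by \eqref{eq:KT}.

Let $Q_t=U(0,t)Q(t)U(t,0)$. Then $\la Q_t\psi_0,\psi_0\ra=\|b(t)\|_2^2$, and \eqref{eq:b} gives $\|Q_s-Q_t\|\lesssim\rho(t)$ for $s\ge t\ge T_0$. Thus $Q_t$ converges in norm to an orthogonal projection of rank $N$. Its kernel is the space of scattering states. This proves (a), and also
\begin{equation}\label{eq:proj}
\|Q(t)-(1-P_s(t))\|_{2\to2}\lesssim\rho(t),\qquad t\ge T_0.
\end{equation}

\emph{Step 3: proof of (b).} By Minkowski's inequality, sources in $L^1_tL^2$ reduce to the case $F=0$. So assume $\|\psi_0\|_2+\|F\|_{L^2_tX'}\le1$. Let $\Psi_1,\dots,\Psi_N$ be solutions of $L\Psi_l=0$ that form an orthonormal basis of $\Ran(1-P_s(t))$. We must bound in $\cS([0,\infty))$ the function
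\[
w=P_s(t)\psi=\psi-\sum_l\gamma_l\Psi_l,\qquad\gamma_l(t)=\la\psi(t),\Psi_l(t)\ra.
\]
On $[0,T_0]$ this follows from Lemma \ref{lem:lwp}. From now on $t\ge T_0$.

Split $\Psi_l=b_l+u_l$ as in Step 1, and put $\mu(t)=\sum_l\|u_l(t)\|_X$. By \eqref{eq:proj} and then \eqref{eq:R},
\begin{equation}\label{eq:ul}
\|u_l(t)\|_2+\|\mu\|_{L^2(t,\infty)}\lesssim\rho(t)\lesssim t^{-1/2}.
\end{equation}
So \eqref{eq:Hardy} applies to $\nu=\ep+\mu+\rho^2$. With $\Theta(t)=1+\int_{T_0}^t\|F\|_{X'}\,ds$ we get
\begin{equation}\label{eq:Theta}
\|\nu\Theta\|_{L^2(T_0,\infty)}\lesssim1,\qquad\Theta(t)\lesssim t^{1/2}.
\end{equation}

We first bound $w^\perp=(1-Q)w=u-\sum_l\gamma_lu_l$. On $I=[T_0,T']$, inequality \eqref{eq:b} gives
\[
\|b(t)\|_2\le C_{T_0}\Theta(t)+C\rho(T_0)\|u\|_{\cS(I)},
\]
with $C$ independent of $T_0$. Insert this in \eqref{eq:R}. For $T_0$ large the last term is absorbed, and \eqref{eq:Theta} yields $\|u\|_{\cS([T_0,\infty))}\lesssim1$. Next, $|\dot\gamma_l|=|\la F,\Psi_l\ra|\lesssim(1+\mu)\|F\|_{X'}$, so $|\gamma_l|\lesssim\Theta$. By \eqref{eq:ul} and \eqref{eq:Theta}, $\gamma_lu_l$ is bounded in $\cS$. Hence $\|w^\perp\|_{\cS([T_0,\infty))}\lesssim1$.

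It remains to bound $Qw$. By \eqref{eq:proj}, $\|Qw\|_2\lesssim\rho\,(\|Qw\|_2+\|w^\perp\|_2)$. So $\|Qw(t)\|_2\lesssim\rho(t)$, which tends to zero. We have $Lw=F-\sum_l\la F,\Psi_l\ra\Psi_l$, which lies in $\cN$ on compact intervals, and
\[
\la Lw,Qw\ra=\la F,P_s(t)Qw\ra.
\]
The $b_l$ form a basis of $\Ran Q(t)$ with Gram matrix $1+O(\rho^2)$. Moreover
\[
P_s(t)b_l=-P_s(t)u_l=-u_l+\sum_k\la u_l,u_k\ra\Psi_k.
\]
Hence $\|P_s(t)Qw\|_X\lesssim(\mu+\rho^2)\|Qw\|_2$. We apply \eqref{eq:b} to $w$ and integrate from $t$ to $\infty$:
\[
\|Qw(t)\|_X\lesssim\|Qw(t)\|_2\lesssim\int_t^\infty\nu(s)\big(\|F(s)\|_{X'}+\|w^\perp(s)\|_X\big)\,ds.
\]
By \eqref{eq:Hardy}, the right side is bounded in $L^2(T_0,\infty)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We factor the damped potentials $V_j-iP_b(H_j)$ through Hilbert spaces. Let $N_j$ be the rank of $P_b(H_j)$ and $\h_j=L^2\oplus\mathbb C^{N_j}$. Define
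\[
Y_ju=\big(|V_j|^{1/2}u,\ (\la u,\phi_k\ra)_{j(k)=j}\big),\qquad J_j=\operatorname{sgn}V_j\oplus(-i).
\]
By Lemma \ref{lem:eig}, $Y_j:X\to\h_j$ is bounded, and $Y_j^*J_jY_j=V_j-iP_b(H_j)$. Call an operator $\tilde Y$ \emph{local} if it is bounded from $L^2$ to $\h_j$ and $\tilde Y=\tilde Y\one_B$ for some ball $B$ centered at the origin. By truncating $|V_j|^{1/2}$ in $L^n$ and $\phi_k$ in $X'$, we see that $Y_j$ is a limit of local operators in the norm of operators $X\to\h_j$.

Let $DF(t)=-i\int_T^te^{-i(t-s)H_0}F(s)\,ds$. By \eqref{eq:KT}, the operators
\[
K^0_j=Y_jDY_j^*,\qquad K_{ij}=Y_i\g_i^{-1}D\g_jY_j^*
\]
are bounded between the spaces $L^2((T,\infty),\h_j)$, uniformly in $T$.

\begin{lem}\label{lem:one}
There is $M$ such that $\|h\|_{L^2(I,\h_j)}\le M\|h-K_j^0J_jh\|_{L^2(I,\h_j)}$ for every $I=[T,T']$ and $h\in L^2(I,\h_j)$.
\end{lem}

\begin{proof}
Drop the index $j$ and take $T=0$. The transform $h\mapsto\int_0^\infty e^{izt}h(t)\,dt$ turns $1-K^0J$ into multiplication by
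\[
\mathcal M(z)=1+YR_0(z)Y^*J,\qquad\im z>0.
\]
Suppose $\mathcal M(z)^{-1}$ is uniformly bounded. By the Paley--Wiener theorem, $1-K^0J$ then has a bounded inverse on $L^2((0,\infty),\h)$, and this inverse preserves supports in each $[T',\infty)$. This implies the lemma.

For local $\tilde Y$ we have $\tilde YR_0(z)\tilde Y^*=i\int_0^\infty e^{iz\tau}\tilde Ye^{-i\tau H_0}\tilde Y^*\,d\tau$. The integrand is compact, is norm continuous for $\tau>0$, and has norm $O(\la\tau\ra^{-n/2})$. So the integral is compact, is norm continuous on $\im z\ge0$, and tends to zero as $|z|\to\infty$. By Proposition \ref{prop:res}, these properties pass to $YR_0(z)Y^*$. By the Fredholm alternative, it now suffices to show that $\mathcal M(z)$ is injective for each $z$ with $\im z\ge0$.

Let $\mathcal M(z)h=0$ and $u=-R_0(z)Y^*Jh\in X$. Then $h=Yu$ and
\[
u=-R_0(z)(V-iP_b)u.
\]
For each eigenfunction, $(\lambda_k-\bar z-V)\phi_k\in X'$ and $R_0(z)^*(\lambda_k-\bar z-V)\phi_k=\phi_k$. This is clear for $\im z>0$ and extends to real $z$ by weak continuity. Pairing $u$ with $(\lambda_k-\bar z-V)\phi_k$ gives $(\lambda_k-z-i)\la u,\phi_k\ra=0$. Hence $P_bu=0$ and $u=-R_0(z)Vu$.

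If $z>0$, then $u=0$ by Proposition \ref{prop:res}. If $z\notin[0,\infty)$, then $u\in H^1$ and $Hu=zu$. If $z=0$, then $u\in\dot H^1$ and $Hu=0$, so $u\in H^1$ by \eqref{Z}. In the last two cases $u=P_bu=0$. Thus $h=0$.
\end{proof}

\begin{lem}\label{lem:dec}
As $T\to\infty$, the norms of $K_{jj}-K_j^0$ and of $K_{ij}$, $i\neq j$, tend to zero.
\end{lem}

\begin{proof}
By \eqref{eq:KT} we may assume that all $Y_j$ are local, with a common ball $B$. It then suffices to study the kernels
\[
k_{ij}(t,s)=\one_B\,\g_i(t)^{-1}e^{-i\tau H_0}\g_j(s)\one_B,\qquad k^0(t,s)=\one_Be^{-i\tau H_0}\one_B,
\]
where $\tau=t-s>0$. Their norms on $L^2$ are $O(\tau^{-n/2})$. By Young's inequality the region $\tau>A$ contributes $O(A^{1-n/2})$, uniformly in $T$. So we fix $A$ and consider only $\tau\le A$.

Let $i=j$, $y=y_j$ and $\bar v=(y(t)-y(s))/\tau$. The explicit free kernel shows that
\[
\g_j(t)^{-1}e^{-i\tau H_0}\g_j(s)=e^{-\frac i2\int_s^t|\dot y-\bar v|^2}\,e^{i(\bar v-\dot y(t))\cdot x}\,e^{-i\tau H_0}\,e^{-i(\bar v-\dot y(s))\cdot x}.
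\]
By \eqref{eq:traj}, $\sup_{[s,t]}|\dot y-\bar v|\to0$ as $s\to\infty$, uniformly for $\tau\le A$. Hence $\|k_{jj}(t,s)-k^0(t,s)\|_{2\to2}\to0$ uniformly, which settles this case.

Let $i\ne j$, and let $B'$ be the $1$-neighborhood of $B$. The map $f\mapsto e^{-i\tau H_0}f$ is compact from $L^2$ to $L^2([0,A]\times B')$. Indeed, its restriction to frequencies $|\xi|\le R$ is Hilbert--Schmidt, and the remainder has norm $O(R^{-1/2})$ by \eqref{eq:smooth}. So its norm $\kappa(d)$ on functions supported in $|x|\ge d$ tends to zero as $d\to\infty$.

Fix $s\ge T$ and $f\in L^2$. By \eqref{eq:traj}, the function $\tilde f=\g_i(s)^{-1}\g_j(s)\one_Bf$ is supported in $|x|\ge d_T$, where $d_T\to\infty$. Galilei invariance gives
\[
\big|e^{-i\tau H_0}\g_j(s)\one_Bf\big|\big(x+y_i(s)+\tau\dot y_i(s)\big)=|e^{-i\tau H_0}\tilde f|(x).
\]
For large $T$ and $\tau\le A$ we also have $|y_i(t)-y_i(s)-\tau\dot y_i(s)|\le1$. Therefore
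\[
\int_s^{s+A}\|k_{ij}(t,s)f\|_2^2\,dt\le\kappa(d_T)^2\|f\|_2^2.
\]
By Cauchy--Schwarz in $s$ and Fubini's theorem, the operator with kernel $\one_{0<\tau\le A}k_{ij}$ has norm at most $A^{1/2}\kappa(d_T)$, which tends to zero.
\end{proof}

We can now prove Proposition \ref{prop:key}. Put $h_j=Y_j\g_j^{-1}u\in L^2(I,\h_j)$. Then
\[
(i\partial_t-H_0)u=\sum_j\g_jY_j^*J_jh_j+\tilde F,\qquad\tilde F=Lu+i\sum_k\la u,\Phi_k\ra\Phi_k.
\]
Let $u^0=e^{-i(t-T)H_0}u(T)+D\tilde F$. By \eqref{eq:KT}, $\|u^0\|_{\cS(I)}$ is bounded by the right side of the desired estimate. Duhamel's formula gives
\[
h_i-\sum_jK_{ij}J_jh_j=Y_i\g_i^{-1}u^0\quad\text{on }I.
\]
For $T\ge T_1$ with $T_1$ large, Lemmas \ref{lem:one} and \ref{lem:dec} yield $\sum_j\|h_j\|_{L^2(I,\h_j)}\lesssim\|u^0\|_{\cS(I)}$. One more application of \eqref{eq:KT} bounds $u$.\qed

\subsection{Proof of Lemma \ref{lem:eps}}
If $N=0$, then $\ep=0$. Otherwise, by \eqref{eq:Ek}, $\ep(t)$ is bounded by a finite sum of terms $\beta(z_0+tv)$, where
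\[
\beta(z)=\|V(\cdot-z)\phi\|_{X'}.
\]
Here $V=V_i$, $\phi=\phi_k$, $z_0=x_i-x_{j(k)}$ and $v=v_i-v_{j(k)}\ne0$.

(i) We have $\beta(z)^{r'}\lesssim\int|V(x-z)|^{r'}|\phi(x)|^{r'}dx$. Since $|V|^{r'}\in L^{(n+2)/4}$ and $|\phi|^{r'}\in L^{(n+2)/n}$, Young's inequality gives
\begin{equation}\label{eq:Young}
\|\beta\|_{L^n(\R^n)}\lesssim\|V\|_{n/2}\|\phi\|_2.
\end{equation}
In polar coordinates about $z_0$, we see that $\int_0^\infty\beta(z_0+tv)^nt^{n-1}dt<\infty$ for almost every direction of $v$. For such $v$, H\"older's inequality gives
\[
\int_T^\infty\beta(z_0+tv)^2\,dt\lesssim\Big(\int_T^\infty t^{-\frac{2(n-1)}{n-2}}dt\Big)^{\frac{n-2}n}\lesssim T^{-1}.
\]
The excluded tuples of velocities form a finite union of null sets.

(ii) Split the product at $|x|=|z|/2$. For large $|z|$, Lemma \ref{lem:eig} gives
\[
\beta(z)\lesssim|z|^{-1}\|\phi\|_{X'}+\|V\|_{n/2}\|\phi\|_{L^r(|x|>|z|/2)}\lesssim|z|^{-1}.
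\]

Finally, let $n\le4$ and $e=v/|v|$. Put $\Sigma_s=\{s\le x\cdot e<s+1\}$ and $a(s)=\|V\|_{L^{n/2}(\Sigma_s)}$. Then $a\in L^{n/2}(\R)\cap L^\infty(\R)\subset L^2(\R)$, and
\begin{equation}\label{eq:slab}
\beta(z)\lesssim\sum_{l\in\mathbb Z}a(l-z\cdot e)\|\phi\|_{L^r(\Sigma_l)}\lesssim\sum_{l\in\mathbb Z}\la l\ra^{-2}a(l-z\cdot e).
\end{equation}
So $\beta(z_0+tv)\in L^2_t$.\qed

\section{Boundedness of the Energy}\label{sec:energy}

We apply Proposition \ref{prop:key} to difference quotients of the dispersive part of the solution.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The velocities are constant, so by Lemma \ref{lem:eig} $\nabla\Phi_k(t)$ is bounded in $L^2\cap X'$. We claim that $\nabla E_k\in L^2((1,\infty),X')$. Besides the products in Lemma \ref{lem:eps}, we must treat $(\nabla V)(\cdot-z)\phi$ and $V(\cdot-z)\nabla\phi$. The bound \eqref{eq:Young} applies to both, which proves the claim for almost all velocities. For $n\le4$, \eqref{eq:slab} applies to the first. For the second we argue as in \eqref{eq:slab}, using $\|V\|_{L^n(\Sigma_s)}\lesssim\|V\|_{W^{1,n/2}(\Sigma_s)}$ and $\|\nabla\phi\|_{L^2(\Sigma_l)}\lesssim\la l\ra^{-2}$.

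Let $\|\psi_0\|_{H^1}=1$, $\psi=U(t,0)\psi_0$ and $\delta_hf=(f(\cdot+h)-f)/|h|$. For any $f$,
\[
L\delta_hf=\delta_hLf+\sum_j(\delta_hV_j)(\cdot-y_j)\,f(\cdot+h).
\]
The sum is bounded in $L^2_tX'$ by $C\|f\|_{\cS}$, uniformly in $h$. So Lemma \ref{lem:lwp} bounds $\delta_h\psi$ in $\cS([0,T_0])$.

For $t\ge T_0$ write $\psi=b+u$ as in Section \ref{sec:Str}. Then $\|b\|_{H^1}\lesssim1$ and $\|u\|_{\cS}\lesssim1$. By \eqref{eq:u}, \eqref{eq:c} and the claim, $\delta_hLu$ is bounded in $\cN([T_0,\infty))$. Also $|\la\delta_hu,\Phi_k\ra|=|\la u,\delta_{-h}\Phi_k\ra|\lesssim\|u\|_X$. Proposition \ref{prop:key} now gives $\|\delta_hu\|_{\cS([T_0,\infty))}\lesssim1$, and we let $h\to0$.
\end{proof}

\section{Optimality of the Assumptions}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:sharp}(a)}
Fix $j$ and write $H=H_j$, $V=V_j$, $P_b=P_b(H)$ and $P_c=1-P_b$. We first transfer the assumed estimate to $H$.

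For $\tau>0$ let $\tilde\g_\tau(t)$ be the Galilei transformation along the line $\ell(t)=y_j(\tau)+t\dot y_j(\tau)$. Then
\[
U_\tau(t)=\tilde\g_\tau(t)^{-1}U(\tau+t,\tau)\tilde\g_\tau(0)
\]
is the propagator from time $0$ for the potential $V^\tau(t,x)=\sum_iV_i(x+\ell(t)-y_i(\tau+t))$. Let $f\in L^2$. By \eqref{eq:traj} and dominated convergence, $(V^\tau-V)e^{-itH}f\to0$ in $L^2([0,A],L^{r'})$ for each $A$ as $\tau\to\infty$. By Lemma \ref{lem:lwp}, $U_\tau(t)\to e^{-itH}$ strongly. The adjoints converge strongly too, by unitarity.

The projections $B_\tau=\tilde\g_\tau(0)^{-1}U(\tau,0)(1-P)U(0,\tau)\tilde\g_\tau(0)$ have a fixed finite rank. Along a sequence $\tau\to\infty$ they converge weakly to a nonnegative operator $B$ of finite trace. Let $F,G\in L^1_tL^2_x\cap L^2_tL^{r'}_x$. Apply the hypothesis to $\tilde\g_\tau F$ and test it against $\tilde\g_\tau G$, both delayed by the time $\tau$. In the limit we get
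\begin{equation}\label{eq:bil}
\Big|\iint_{0<s<t}\la(1-B)e^{isH}F(s),e^{itH}G(t)\ra\,ds\,dt\Big|\le C\|F\|_{L^2_tL^{r'}_x}\|G\|_{L^2_tL^{r'}_x}.
\end{equation}
Delaying $F$ and $G$ by $a>0$ replaces $B$ by $e^{-iaH}Be^{iaH}$. Since $B$ is compact, Wiener's theorem shows that the averages of these operators over $0<a<A$ converge weakly, as $A\to\infty$, to $\bar B=\sum_\lambda P_\lambda BP_\lambda$. Here the $P_\lambda$ are the eigenprojections of $H$. So \eqref{eq:bil} holds with $\bar B$, which commutes with $H$.

Take $F=e^{-i\bar zs}f$ and $G=e^{-i\bar zt}g$, with $\im z>0$ and $f,g\in C_c^\infty$. This gives
\[
|\la(1-\bar B)(H-z)^{-1}f,g\ra|\le C\|f\|_{r'}\|g\|_{r'}.
\]
Letting $z$ approach an eigenvalue $\lambda$ vertically shows that $(1-\bar B)P_\lambda=0$. Hence $1-\bar B=P_c$. Letting $z\to-\delta<0$ shows that $w_\delta=(H+\delta)^{-1}P_cf$ is bounded in $L^r$ uniformly in $\delta$. It is also bounded in $\dot H^1$, because
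\[
\tfrac12\|\nabla w_\delta\|_2^2\le\la f,w_\delta\ra-\la Vw_\delta,w_\delta\ra.
\]
A weak limit $w\in\dot H^1$ as $\delta\to0$ satisfies $Hw=P_cf$. Thus $P_cf$ and $P_bf$ lie in $\dot H^{-1}$ for all $f\in C_c^\infty$. Since $P_b$ has finite rank, $\Ran P_b\subset\dot H^{-1}$.

Now let $\varphi\in\dot H^1$ and $H\varphi=0$. Then $\la f-P_bf,\varphi\ra=\la Hw,\varphi\ra=0$ for all $f\in C_c^\infty$. So $\varphi\in\Ran P_b\subset L^2\cap\dot H^{-1}$, and Lemma \ref{lem:eig}(2) gives $|x|\varphi\in L^2$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}(b)}
In (1) and (2), a weak and distant part of $V_2$ passes through the bound state of $V_1$ at a late time. A scattering state can keep a small bound component until then, and lose it in the collision.

Choose a radial $V_1\in C_c^\infty$ such that $H_1$ has no zero-energy states and exactly one eigenvalue $\lambda<0$. A radial well with coupling slightly above the first binding threshold will do. The normalized ground state $\phi$ is radial and positive. Put $\Phi=e^{-i\lambda t}\phi$ and $P_c=1-P_b(H_1)$. Apply Proposition \ref{prop:key} to $H_1$ alone, and use time translation and reversal. For any interval $I$, any $t_0\in I$ and $u=P_cu$, we get
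\begin{equation}\label{eq:H1}
\|u\|_{\cS(I)}\lesssim\|u(t_0)\|_2+\|(i\partial_t-H_1)u\|_{\cN(I)}.
\end{equation}

In this subsection $x=(x_1,x')$ denotes coordinates. Fix a nonzero real $W_0\in C_c^\infty(\R^{n-1})$ that is odd in $x_2$. Let $W(x)=\chi_0(x_1)W_0(x')$, with real $\chi_0\in C_c^\infty(0,1)$ and $\int\chi_0=1$. For $v\ge1$ put $W_s=W(\cdot-sve_1)$. By parity $W_s\phi\perp\phi$, and $W_s\phi$ is $O(e^{-c|s|})$ in $L^2\cap X'$. Define
\[
\zeta=\int_\R e^{is(H_1-\lambda)}(W_s\phi)\,ds.
\]
By dominated convergence, $v\zeta\to W_0(x')\phi\ne0$ in $L^2$ as $v\to\infty$. Fix $v$ with $\zeta\ne0$, and take $y_1=0$ and $y_2=tve_1$. We write $V_2(t)=V_2(\cdot-tve_1)$. In each example $\|V_2\|_{n/2}$ will be small. Then $H_2$ has no eigenvalues and no zero-energy states, so $N=1$ and $1-Q(t)=P_c$.

\medskip\noindent\emph{Examples (1) and (2).} Let
\[
V_2(x)=\sum_{k\ge1}\delta_k\sum_{l\in\Lambda_k}\sigma_lW(x+lve_1),\qquad \eta_k=\delta_k|\Lambda_k|^{1/2},
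\]
where the $T_k$ below are integers, and
\begin{align*}
&\text{in (1):}&\Lambda_k&=\{2T_k\},&\delta_k&=1/\log T_k;\\
&\text{in (2):}&\Lambda_k&=\mathbb Z\cap[2T_k,3T_k],&\delta_k&=\min(\omega(T_k),\log T_k)/T_k.
\end{align*}
Let $T_k$ grow so fast that $T_{k+1}\ge12T_k$ and $\eta_{k+1}\le\eta_k/(k+1)$. Then $V_2$ has the stated decay, and $\|V_2\|_{n/2}$ is as small as we like if $T_1$ is large. By averaging over signs, we may choose $\sigma_l=\pm1$ so that
\begin{equation}\label{eq:signs}
\Big\|\delta_k\sum_{l\in\Lambda_k}\sigma_le^{il(H_1-\lambda)}\zeta\Big\|_2\ge\eta_k\|\zeta\|_2.
\end{equation}
Below, $C$ depends only on $V_1$, $W$ and $v$.

The $k$-th block of $V_2(t)\phi$ is $\delta_k\sum_{l\in\Lambda_k}\sigma_lW_{t-l}\phi$. Its norm in $L^2(\R,X')$ is at most $C\eta_k$. Its part in $t<T_k$, and the parts of the earlier blocks in $t>T_k$, have norm $O(e^{-cT_k})=o(\eta_k)$. The later blocks have total norm $o(\eta_k)$. In particular $\rho(T_k)\le C\eta_k$ for large $k$, and Theorem \ref{thm:gen}(a) applies. By \eqref{eq:H1} and \eqref{eq:signs} we also have
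\begin{equation}\label{eq:first}
\Big\|\int_{T_k}^\infty e^{isH_1}V_2(s)\Phi(s)\,ds\Big\|_2\ge(\|\zeta\|_2-o(1))\,\eta_k.
\end{equation}

Let $\Psi=a\Phi+u$, $u=P_c\Psi$, be a normalized solution orthogonal to the scattering states. By \eqref{eq:proj}, $\|u(t)\|_2\to0$. Since $V_2(t)\phi\perp\phi$,
\[
(i\partial_t-H_1)u=aV_2(t)\Phi+P_cV_2(t)u,\qquad|\dot a|\le C\ep\|u\|_X.
\]
For small $\|V_2\|_{n/2}$, \eqref{eq:H1} with $t_0\to\infty$ gives $\|u\|_{\cS([T,\infty))}\le C\rho(T)$. So $a$ has a limit $a_\infty$ of modulus one, and $|a(t)-a_\infty|\le C\rho(t)^2$. Duhamel's formula from $t=\infty$ and \eqref{eq:H1} now give
\[
\Big\|e^{iTH_1}u(T)-ia_\infty\int_T^\infty e^{isH_1}V_2(s)\Phi(s)\,ds\Big\|_2\le C\big(\|V_2\|_{n/2}+\rho(T)^2\big)\rho(T).
\]
If $\|V_2\|_{n/2}$ is small enough, it follows from \eqref{eq:first} that $\|u(T_k)\|_2\ge\frac12\|\zeta\|_2\eta_k$ for large $k$.

Let $f=P_s(T_k)\Phi(T_k)$. Then $\|f\|_2^2=1-|a(T_k)|^2=\|u(T_k)\|_2^2$. The solution $\psi(t)=U(t,T_k)f/\|f\|_2$ is the evolution of a normalized scattering state, and $\la\psi,\Phi\ra=\|f\|_2$ at $t=T_k$. On $[T_k/2,T_k]$ every bump is at distance $\gtrsim T_k$ from the origin, so
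\[
\big|\tfrac d{dt}\la\psi,\Phi\ra\big|\le\|V_2(t)\phi\|_2=O(e^{-cT_k}).
\]
Thus $|\la\psi,\Phi\ra|\gtrsim\eta_k$ on that interval. Since $\phi\in L^{q'}$,
\[
\|\psi\|_{L^p_tL^q_x}\gtrsim T_k^{1/p}\eta_k.
\]
This tends to infinity for every $p<\infty$ in (1), and for $p=2$ in (2).

By the uniform boundedness principle, for each such $p$ the scattering states with finite $L^p_tL^q_x$ norm form a meagre set. This proves (2). In (1), Baire's theorem gives one state whose norm is infinite for all integers $p\ge2$. By interpolation with $L^\infty_tL^2_x$, it is infinite for all $p<\infty$.

\medskip\noindent\emph{Example (3).} As $n\ge5$, we can fix $\alpha$ with $2/n<\alpha<1/2$. Take $\chi\in C_c^\infty(\frac12,6)$ real with $\chi=1$ on $[1,5]$. Let $T_{k+1}=12T_k$, $\delta_k=T_k^{-\alpha}$ and
\[
V_2(x)=\sum_{k\ge1}\delta_k\,\chi\Big(-\frac{x_1}{vT_k}\Big)W_0(x').
\]
Then $\|V_2\|_{n/2}^{n/2}\lesssim\sum_kT_k^{1-\alpha n/2}$, which is small for large $T_1$.

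For small $\delta$, perturbation theory shows that $H_1+\delta W_0(x')$ has an eigenvalue $\lambda_\delta$ near $\lambda$, with normalized eigenfunction $\phi_\delta=\phi+\delta\phi'+O_{L^2}(\delta^2)$. Here $(H_1-\lambda)\phi'=-W_0\phi$, and $\phi'\ne0$ is odd in $x_2$. As in Lemma \ref{lem:eig}, $e^{c|x|}\phi_\delta$ is bounded in $L^2$ uniformly for small $\delta$.

For $t\in I_k=[2T_k,4T_k]$ and $|x_1|\le vT_k$ we have $V_2(t)=\delta_kW_0(x')$. By Duhamel's formula, $\psi(t)=U(t,2T_k)\phi_{\delta_k}$ therefore satisfies
\[
\|\psi(t)-e^{-i\lambda_{\delta_k}(t-2T_k)}\phi_{\delta_k}\|_2=O(e^{-cT_k}),\qquad t\in I_k.
\]
Fix $g\in C_c^\infty$, odd in $x_2$, with $\la\phi',g\ra\ne0$. Then $|\la P_c\psi,g\ra|=|\la\psi,g\ra|\gtrsim\delta_k$ on $I_k$ for large $k$. Hence
\[
\|(1-Q)\psi\|_{L^2(I_k,L^r)}\gtrsim T_k^{1/2-\alpha}\to\infty,
\]
although $\|\psi(0)\|_2=1$. So \eqref{eq:rad} fails at the endpoint.\qed

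\end{document}
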